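\documentclass[11pt,reqno]{amsart}

\allowdisplaybreaks
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\seq}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\mcl}{\mathcal}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

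\begin{document}

\title[Minimizing Hopf Singularities]{Minimizing Hopf Singularities of Harmonic Maps into Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Let $N$ be a simply connected irreducible symmetric space of compact type, and let $\pi : \BC^{2}\setminus\{0\} \to S^{2}$ be the Hopf projection. We show that if $\phi\circ\pi$ is a nonconstant energy minimizing map into $N$, then $\phi$ is a homothety onto a totally geodesic sphere generated by a long root. When $N$ is Hermitian the converse holds. This determines the minimizing holomorphic tangent maps from $\BC^{2}$ into compact Hermitian symmetric spaces of every rank.
\end{abstract}
\tableofcontents

\section{Introduction}
By the work of Schoen and Uhlenbeck \cite{SU82}, an energy minimizing map into a compact manifold is smooth outside a set of codimension three. At a singular point it is modelled on a tangent map, which is a minimizer on Euclidean space that is constant along rays. The next problem is to say which tangent maps occur, and this has been done for very few targets. Brezis, Coron and Lieb \cite{BCL86} showed that $x/|x|$ is the only nonconstant one from $\BR^{3}$ to $S^{2}$, up to isometries. Nakajima \cite{Nak06} proved the same for maps from $\BR^{4}$ to $S^{3}$.

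In dimension four there is a second kind of singularity. Let $\pi : \BC^{2}\setminus\{0\} \to \CP^{1} = S^{2}$ be the Hopf projection. Coron and Gulliver \cite{CG89} proved that $\pi$ is minimizing. More generally, every harmonic map $\phi : S^{2} \to N$ gives a homogeneous harmonic map $\wt\phi = \phi\circ\pi$, which we call the \emph{Hopf cone} over $\phi$. All holomorphic tangent maps on $\BC^{2}$ are of this form. The Hopf cone over a rational curve in a K\"ahler manifold is always stable, so the second variation cannot tell us which of these cones minimize.

Recently, Gianocca, Guerra and Ziener \cite{GGZ26} answered this question for $N = \CP^{n}$. Extending an argument of Rivi\`ere \cite{Riv23}, they showed that a minimizing tangent map $\BR^{4} \to \CP^{n}$ with an isolated singularity is a Hopf cone, up to an isometry of $\BR^{4}$. They then showed that the minimizing Hopf cones are those over isometrically parametrized lines. This second step relies on the description of harmonic spheres in $\CP^{n}$ and on explicit competitors in $\BR^{3}$. We know of no earlier classification of minimizing Hopf cones for an irreducible target of higher rank.

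Here we treat all compact symmetric spaces. Write $N = G/K$ with $G$ simply connected, and let $o$ be the base point. By a \emph{root sphere} we mean a $G$-translate of an orbit $S\cdot o$, where $S \cong \SU(2)$ is a long root subgroup of $G$ that is preserved, but not fixed pointwise, by the symmetry at $o$. These are totally geodesic spheres of maximal curvature, as studied by Helgason \cite{Hel66}. If $N$ is Hermitian, they are the projective lines of $N$. Our main theorem is the following:

\begin{theorem}\label{mainthm}
Let $N$ be a simply connected irreducible symmetric space of compact type, and let $\phi : S^{2} \to N$ be smooth and nonconstant. If the Hopf cone $\wt\phi$ is minimizing, then $\phi$ is a homothety onto a root sphere. If $N$ is Hermitian, the converse also holds.
\end{theorem}

Thus the answer does not depend on the rank. In a complex Grassmannian, for example, no rational curve of degree at least two has a minimizing Hopf cone, even if the curve is totally geodesic. The theorem also describes all singularities of a natural class of minimizers, which includes the meromorphic ones when $N$ is Hermitian.

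\begin{corollary}\label{maincor}
Let $N$ be as above and let $\Omega \seq \BC^{2}$ be open. Suppose $u : \Omega \to N$ is minimizing, and is pluriharmonic on its regular set. Then the singular set of $u$ is discrete, and every tangent map at a singular point is the Hopf cone over a homothety onto a root sphere.
\end{corollary}

Let us also say what is not proved. We do not classify tangent maps that are not invariant under a Hopf circle action. Such maps exist for some targets, as $x/|x| : \BR^{4} \to S^{3}$ shows \cite{Lin87}. When $N$ is not Hermitian, we reduce the list of Hopf cones to those over root spheres, but we do not decide whether these minimize.

The proof is built on an idea of Krantz \cite{Kra26}, who showed that stable stationary harmonic maps into compact Lie groups have no singularities of codimension three. Following Burstall and Rawnsley \cite{BR90}, he splits the pullback tangent bundle by Grothendieck's theorem and takes the line bundle $L$ of the highest root. In a compact gauge adapted to $L$, one component of the connection vanishes for degree reasons, and the rest of the second variation is evaluated by Chern--Weil theory. Sections \ref{liesection}, \ref{bundlesection} and \ref{gaugesection} adapt these steps to symmetric spaces.

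Since our cones may be stable, we use $L$ to make a large deformation instead of an infinitesimal one. The line bundle $L$ determines a totally geodesic sphere through each point $\phi(x)$, and we move the cone holomorphically inside these spheres. Krantz's Chern--Weil identity then says that the energy density changes by a divergence. The deformation decays like $|z|^{-1}$, which is the critical rate for Hardy's inequality in $\BR^{4}$, so it can be cut off at arbitrarily small cost. It follows that if the cone is minimizing, then all of its deformations are minimizing as well. Finally we blow up the deformations at their singular points. Some of them would form a bubble, which minimizers cannot do. Others split off a Hopf singularity into $S^{2}$, which has to be isometric. These two conditions determine $\phi$.

Note that the deformations are related to the unitons of Uhlenbeck \cite{Uhl89} and to the flag transforms of \cite{BR90}. The step that produces a bubble is similar in spirit to Mori's bend and break \cite{Mor79}.

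\section{Harmonic Map Basics}
We fix an isometric embedding of $N$ in a Euclidean space in order to define $W^{1,2}$ maps into $N$.

\begin{definition}[Minimizing Map]
Let $\Omega \seq \BR^{m}$ be open. A map $u \in W^{1,2}_{\mathrm{loc}}(\Omega,N)$ is minimizing if $\int_{B}|\nabla u|^{2} \leq \int_{B}|\nabla u'|^{2}$ for every ball $B \Subset \Omega$ and every $u' \in W^{1,2}(B,N)$ with the same trace as $u$.
\end{definition}

The regular set of $u$ is the largest open set on which it is smooth. The following standard facts are due to Schoen and Uhlenbeck \cite{SU82} and Luckhaus \cite{Luc88}. See also \cite{Sim96}.

\begin{theorem}\label{compactness}
Let $u$ be minimizing near $a$, and let $r_{i} \to 0$. A subsequence of the maps $z \mapsto u(a + r_{i}z)$ converges in $W^{1,2}_{\mathrm{loc}}$ to a minimizing map that is constant along rays, called a tangent map. The convergence is smooth on compact subsets of the regular set of the limit. The limit is constant if and only if $a$ is a regular point of $u$.
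\end{theorem}

We will need two known results about projective targets. The first is a consequence of \cite{BCL86}.

\begin{lemma}\label{mobius}
Let $T \in \operatorname{GL}(2;\BC)$. If the map $z \mapsto [Tz]$ from $\BC^{2}$ to the round $\CP^{1}$ is minimizing, then $T$ is a multiple of a unitary matrix.
\end{lemma}
\begin{proof}
Let $\mcl H(z) = (|z_{1}|^{2} - |z_{2}|^{2}, 2z_{1}\bar z_{2}) \in \BR^{3}$. This map is horizontally conformal with dilation $2|z|$, and its fiber through $z$ has length $2\pi|z|$. By the coarea formula, the energy of $w\circ\mcl H$ on $B^{4}$ is a fixed multiple of the energy of $w$ on $B^{3}$. Hence the homogeneous extension to $\BR^{3}$ of the M\"obius map defined by $T$ is minimizing. By \cite{BCL86}, a nonconstant map $S^{2} \to S^{2}$ with this property is an isometry.
\end{proof}

The second will only be used for the converse in Theorem \ref{mainthm}.

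\begin{theorem}[\cite{GGZ26}, Theorem 1.3]\label{ggz}
Let $j : \CP^{1} \to \CP^{n}$ be a holomorphic isometric embedding and let $Q \in \operatorname{O}(4)$. Then $j\circ\pi\circ Q$ is minimizing.
\end{theorem}

\section{Lie Algebra Preliminaries}\label{liesection}
Let $\sigma$ be the involution of $G$ whose fixed point set is $K$, and write $\fg = \fk\oplus\fp$ for its eigenspaces. The group $K$ is connected. The metric on $N$ is induced by $-\kappa$, where $\kappa$ is a positive multiple of the Killing form. For $X \in \fg^{\BC}$ we set $X^{\dagger} = -\overline{X}$, and we use the Hermitian inner product $h(X,Y) = \kappa(X,Y^{\dagger})$. The adjoint of $\ad(X)$ is then $\ad(X^{\dagger})$.

Fix a maximal toral subalgebra $\ft \seq \fk$ and a positive root system for $\fk^{\BC}$. If $N$ is not Hermitian, the $K$-module $\fp^{\BC}$ is irreducible. If $N$ is Hermitian, then $\fg^{\BC}$ is simple and $\fp^{\BC}$ is the orthogonal sum of two conjugate irreducible modules. In that case both summands are abelian, and the center of $K$ acts on them by different characters.

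Let $\fp'$ be an irreducible summand of $\fp^{\BC}$. Let $\lambda$ be its highest weight and $e$ a unit highest weight vector. Put $f = e^{\dagger}$ and $H = [e,f]$. Then $H \in \sqrt{-1}\ft$ is dual to $\lambda$, and in particular it is dominant. We scale $\kappa$ so that $\kappa(H,H) = 2$. This scale is the same for both summands. Now $\fs = \operatorname{span}_{\BC}\{e,H,f\}$ is a copy of $\mathfrak{sl}(2;\BC)$, and we identify
\begin{align}
e = \begin{pmatrix} 0 & 1 \\ 0 & 0\end{pmatrix}, \qquad H = \begin{pmatrix} 1 & 0 \\ 0 & -1\end{pmatrix}, \qquad f = \begin{pmatrix} 0 & 0 \\ 1 & 0\end{pmatrix}.
\end{align}
This gives a homomorphism $\SU(2) \to G$, which we suppress from the notation. It also gives a totally geodesic immersion
\begin{align}
\iota : \CP^{1} \to N, \qquad \iota(b\cdot[0:1]) = bK \quad \text{for } b \in \SU(2).
\end{align}
Let $\zeta$ be the affine coordinate on $\CP^{1}$ and put $\rho = (1 + |\zeta|^{2})^{-1}$. We give $S^{2} = \CP^{1}$ the round metric $2\rho^{2}|d\zeta|^{2}$, for which $\iota$ is isometric.

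Let $\fg_{j}$, $\fk_{j}$ and $\fp_{j}$ be the $j$-eigenspaces of $\ad(H)$ in $\fg^{\BC}$, $\fk^{\BC}$ and $\fp^{\BC}$. Let $\fc$ be the centralizer of $\fs$ in $\fg^{\BC}$, and set $\fw = \fp_{1}\oplus\fk_{-1}$.

\begin{lemma}\label{lielemma}
The following statements hold.
\begin{enumerate}
\item $\fg_{j} = 0$ for $|j| > 2$, and $\fp_{2} = \BC e$.
\item The kernel of $\ad(e)$ is $\fc\oplus\fg_{1}\oplus\fg_{2}$. The stabilizer of $\BC e$ in $\fk^{\BC}$ is $\fk_{0}\oplus\fk_{1}\oplus\fk_{2}$, and $\fk_{0} \seq \BC H\oplus\fc$.
\item The spaces $\fs$, $\fc$ and $\fw$ are mutually orthogonal, and they are invariant under $\sigma$ and $\SU(2)$.
\item If $\fk_{2} = 0$, then $\iota$ is an isometry onto a root sphere.
\item If $N$ is Hermitian and $\fp''$ is the other summand of $\fp^{\BC}$, then $\fk_{2} = 0$ and $\fp''\cap\fg_{1} = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every weight $\mu$ of $\fp^{\BC}$ satisfies $|\mu| \leq |\lambda|$. Therefore $|\mu(H)| \leq 2$, with equality only for $\mu = \pm\lambda$, and these two weights have multiplicity one. Suppose the largest eigenvalue $j$ of $\ad(H)$ is at least three, and take $0 \neq X \in \fk_{j}$. If $j$ is odd, then $\ad(f)^{j}X$ is a nonzero element of $\fp_{-j}$, which is impossible. If $j$ is even, then $0 \neq [f,X] \in \fp_{j-2}$. Hence $j = 4$ and $[f,X] \in \BC e$, so $4X = [e,[f,X]] = 0$. This contradiction proves (1).

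It follows that $\fg^{\BC}$ is a sum of $\fs$-modules of dimensions one, two and three. The kernel of $\ad(e)$ is spanned by their highest weight vectors. Since $[\fk_{0},e] \seq \fp_{2} = \BC e$, we obtain (2). For (3), note that $\ad(e)$ and $\ad(f)$ exchange $\fk^{\BC}$ and $\fp^{\BC}$, and that they kill $\fg_{1}$ and $\fg_{-1}$ respectively.

If $\fk_{2} = 0$, then $\fg_{2} = \BC e$. So $\BC e$ is a root space for any maximal torus of $G$ whose Lie algebra contains $\sqrt{-1}H$, and $H$ is its coroot. If this root were short, some long root would take a value of at least two on $H$, which is excluded. A long root subgroup of the simply connected group $G$ is isomorphic to $\SU(2)$, and $\sigma$ fixes just a circle in it. This proves (4).

In the Hermitian case $f \in \fp''$, so $\ad(f)$ kills $\fp''$ and $\ad(f)^{2}$ kills $\fk^{\BC}$. But $\ad(f)$ is injective on $\fg_{1}$ and $\ad(f)^{2}$ is injective on $\fg_{2}$. This proves (5).
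\end{proof}

The stabilizer of $\BC e$ in $K^{\BC}$ contains a Borel subgroup. It is therefore parabolic and connected, and $K$ acts transitively on the orbit $K^{\BC}\cdot[e] \seq \BP(\fp')$. Let $M$ be the stabilizer of $[e]$ in $K$. An element of $M$ multiplies $e$ by a unit complex number, so it fixes $H$.

\section{Holomorphic Bundles and Grothendieck's Theorem}\label{bundlesection}
From now on $\phi : S^{2} \to N$ is a nonconstant smooth map whose Hopf cone is minimizing. Since $\pi$ is a harmonic morphism, $\phi$ is harmonic.

Let $P \to S^{2}$ be the pullback by $\phi$ of the principal $K$-bundle $G \to N$. A local section of $P$ is a map $k$ into $G$ with $\phi = kK$, which we call a frame. For a frame $k$ we write
\begin{align}
\alpha = k^{-1}dk, \qquad \alpha_{\zeta} = A + B, \qquad A \in \fp^{\BC}, \quad B \in \fk^{\BC}.
\end{align}
Since $\alpha$ is real, $\alpha_{\bar\zeta} = -A^{\dagger} - B^{\dagger}$. The $\fk$-part of $\alpha$ is a connection on $P$. For a complex $K$-module $V$ we denote the associated bundle by $[V]$ and its connection by $D$. In particular $[\fp^{\BC}] = \phi^{*}TN^{\BC}$, with the pullback of the Levi-Civita connection. The harmonic map equation and the $\fk$-part of the Maurer--Cartan equation are
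\begin{align}
D_{\bar\zeta}A = \p_{\bar\zeta}A - [B^{\dagger},A] &= 0, \\
-\p_{\zeta}B^{\dagger} - \p_{\bar\zeta}B - [B,B^{\dagger}] &= [A,A^{\dagger}]. \label{curvature}
\end{align}
The second equation says that the curvature of $D$ is $[A,A^{\dagger}]\,d\zeta\wedge d\bar\zeta$.

By the theorem of Koszul and Malgrange \cite{KM58}, the connection makes the complexified bundle $P^{\BC}$ holomorphic. The first equation then says that $\Phi = A\,d\zeta$ is a holomorphic section of $[\fp^{\BC}]\otimes\mcl K$, where $\mcl K = \mcl O(-2)$ is the canonical bundle.

\begin{theorem}[Grothendieck \cite{Gro57}]
Every holomorphic principal bundle over $S^{2}$ with connected reductive structure group is associated to the $\BC^{*}$-bundle of $\mcl O(1)$ by a homomorphism from $\BC^{*}$ to the structure group.
\end{theorem}

We apply this to $P^{\BC}$. After conjugating, we may assume that the homomorphism is generated by a dominant element $\xi \in \sqrt{-1}\ft$. Write $V(j)$ for the $j$-eigenspace of $\xi$ on $V$. A choice of isomorphism in Grothendieck's theorem gives holomorphic splittings
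\begin{align}
[V] \cong \bigoplus_{j}\mcl O(j)\otimes V(j). \label{splitting}
\end{align}
The largest eigenvalue of $\xi$ on $\fp'$ is $c = \lambda(\xi)$.

\begin{definition}[Top Line Bundle]
A top line bundle of $[\fp']$ is the sub-bundle $L \cong \mcl O(c)$ that corresponds to $\mcl O(c)\otimes\BC e$ under some such choice of isomorphism.
\end{definition}

If $\Phi$ has a nonzero component in $[\fp']\otimes\mcl K$, then $[\fp']\otimes\mcl O(-2)$ has a nonzero holomorphic section, so
\begin{align}
c \geq 2. \label{c>=2}
\end{align}
Since $\phi$ is nonconstant, at least one summand $\fp'$ has this property. We fix such a summand and a top line bundle $L \seq [\fp']$.

We will regularly pull holomorphic bundles back to $\BC^{2}\setminus\{0\}$. A holomorphic section of $\mcl V\otimes\mcl O(-m)$ is the same thing as a holomorphic section $X$ of $\pi^{*}\mcl V$ with $X(tz) = t^{-m}X(z)$. We will use this identification without comment.

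\section{The Stability Inequality for Hopf Cones}
A minimizing map has nonnegative second variation. We now write this in complex form, as in Micallef and Moore \cite{MM88}. Subscripts $j$ and $\bar j$ will refer to $\p/\p z_{j}$ and $\p/\p\bar z_{j}$ on $\BC^{2}$. We also set $|[\Phi,X]| = \rho^{-1}|[A,X]|$, which does not depend on the choice of affine chart.

\begin{proposition}
For every smooth section $X$ of $\pi^{*}[\fp^{\BC}]$ with compact support in $\BC^{2}\setminus\{0\}$,
\begin{align}
\int_{\BC^{2}}\frac{|[\Phi,X]|^{2}}{|z|^{2}} \leq \int_{\BC^{2}}\sum_{j}|D_{\bar j}X|^{2}. \label{stabineq}
\end{align}
\end{proposition}
\begin{proof}
Put $A_{j} = (\p_{j}\zeta)A$. The second variations along the real and imaginary parts of $X$ add up to
\begin{align}
2\int\sum_{j}\Big(|D_{j}X|^{2} + |D_{\bar j}X|^{2} - |[A_{j},X]|^{2} - |[A_{j}^{\dagger},X]|^{2}\Big) \geq 0.
\end{align}
Integrating by parts and using (\ref{curvature}), we have
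\begin{align}
\int|D_{j}X|^{2} - |D_{\bar j}X|^{2} = \int h\big([[A_{j},A_{j}^{\dagger}],X],X\big) = \int|[A_{j}^{\dagger},X]|^{2} - |[A_{j},X]|^{2}.
\end{align}
Therefore $\int\sum_{j}(|D_{\bar j}X|^{2} - |[A_{j},X]|^{2}) \geq 0$. It remains to note that $\sum_{j}\rho^{2}|\p_{j}\zeta|^{2} = |z|^{-2}$.
\end{proof}

We will use this inequality in two ways. The first gives the commutation relation that holds automatically for the highest root in \cite{Kra26}.

\begin{lemma}\label{commute}
One has $[\Phi,L] = 0$.
\end{lemma}
\begin{proof}
By (\ref{c>=2}) there is a nonzero holomorphic section $X$ of $L\otimes\mcl O(-1)$. It satisfies $|X| \leq C|z|^{-1}$. Apply (\ref{stabineq}) to $\chi X$, where $\chi$ is a radial cutoff equal to one for $1 \leq |z| \leq 2$. The right side is at most $C\int|\nabla\chi|^{2}|z|^{-2}$. In the variable $t = \log|z|$ this is a multiple of $\int\chi'(t)^{2}dt$, which can be made arbitrarily small. Hence $[\Phi,X] = 0$. Since $X$ spans $L$ away from finitely many points of $S^{2}$, the lemma follows.
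\end{proof}

The second will dispose of a few totally geodesic spheres at the end of the proof.

\begin{lemma}\label{parallel}
Suppose $\Phi$ is parallel. If $X \in \fp^{\BC}$ satisfies $[[A,A^{\dagger}],X] = 0$ at one point, then $|[\Phi,X]|^{2} \leq \frac{1}{4}|X|^{2}$ at that point.
\end{lemma}
\begin{proof}
The curvature of $D$ is parallel, so its kernel is a parallel flat sub-bundle. Since $S^{2}$ is simply connected, $X$ extends to a parallel section, and both $|X|$ and $|[\Phi,X]|$ are constant. Applying (\ref{stabineq}) to $\chi X$ gives
\begin{align}
|[\Phi,X]|^{2}\int\frac{\chi^{2}}{|z|^{2}} \leq \frac{1}{4}|X|^{2}\int|\nabla\chi|^{2}
\end{align}
for all real $\chi \in C_{c}^{\infty}(\BR^{4}\setminus\{0\})$. The sharp constant in Hardy's inequality on $\BR^{4}$ is one.
\end{proof}

\section{Writing $\alpha$ in the Compact Gauge}\label{gaugesection}
In any frame, $L$ is given by a smooth map into $K^{\BC}\cdot[e] = K/M$. Near each point we can therefore change the frame by a $K$-valued map so that $L$ becomes the constant line $\BC e$. As in \cite{Kra26}, we call such a frame a \emph{compact gauge}. Two compact gauges differ by an $M$-valued map.

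Work in a compact gauge. By Lemmas \ref{commute} and \ref{lielemma}, we can write
\begin{align}
A = A_{0} + A_{1} + A_{2}e, \qquad A_{0} \in \fc, \quad A_{1} \in \fp_{1}, \quad A_{2} \in \BC.
\end{align}
Since $L$ is holomorphic, $D_{\bar\zeta}e = -[B^{\dagger},e]$ lies in $\BC e$. Hence $B^{\dagger} \in \fk_{0}\oplus\fk_{1}\oplus\fk_{2}$, and
\begin{align}
B = B_{0} + B_{-1} + B_{-2}, \qquad B_{j} \in \fk_{j}.
\end{align}
The next statement is the analogue of Proposition 8.1 of \cite{Kra26}.

\begin{proposition}\label{vanishing}
In every compact gauge, $B_{-2} = 0$.
\end{proposition}
\begin{proof}
The stabilizer of $\BC e$ in $K^{\BC}$ preserves $\bigoplus_{j\geq-1}\fk_{j}$. So $L$ determines a holomorphic sub-bundle of $[\fk^{\BC}]$, which equals this subspace in every compact gauge. Let $\mcl Q$ be the quotient. In the splitting (\ref{splitting}) that defines $L$, the bundle $\mcl Q$ is the sum of the line bundles $\mcl O(\gamma(\xi))$ over the roots $\gamma$ of $\fk^{\BC}$ with $\gamma(H) = -2$. These roots are negative because $H$ is dominant, and so $\gamma(\xi) \leq 0$. Therefore $\mcl Q\otimes\mcl K$ has no nonzero holomorphic sections.

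If we change the compact gauge by an $M$-valued map $m$, then $m^{-1}dm$ takes values in $\fk_{0}$. It follows that $B_{-2}\,d\zeta$ defines a global section of $\mcl Q\otimes\mcl K$. The $\fk_{-2}$-component of the right side of (\ref{curvature}) is $[A_{0},\bar A_{2}f]$, which vanishes because $A_{0} \in \fc$. Thus the $\fk_{-2}$-component of (\ref{curvature}) reads
\begin{align}
\p_{\bar\zeta}B_{-2} - [B_{0}^{\dagger},B_{-2}] = 0.
\end{align}
This says that our section of $\mcl Q\otimes\mcl K$ is holomorphic. Hence it is zero.
\end{proof}

We conclude that $\alpha_{\zeta} \in \fs\oplus\fc\oplus\fw$, and that its $\fw$-component is $A_{1} + B_{-1}$. The $\fs$-component of $\alpha$ has the form
\begin{align}
\alpha_{\fs} = aH + A_{2}\,d\zeta\,e - \bar A_{2}\,d\bar\zeta\,f
\end{align}
for an imaginary one-form $a$. The connection induced on $L$ is $d + 2a$.

For a one-form $\eta$ we write $(d\eta)_{\zeta\bar\zeta} = \p_{\zeta}\eta_{\bar\zeta} - \p_{\bar\zeta}\eta_{\zeta}$. If $X = \sum X_{j}$ with $X_{j} \in \fg_{j}$, then
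\begin{align}
\kappa(H,[X,X^{\dagger}]) = \sum_{j}j|X_{j}|^{2}. \label{Hpairing}
\end{align}
Pairing the Maurer--Cartan equation $(d\alpha)_{\zeta\bar\zeta} = [\alpha_{\zeta},\alpha_{\zeta}^{\dagger}]$ with $H$, we obtain the curvature of $L$:
\begin{align}
2(da)_{\zeta\bar\zeta} = 2|A_{2}|^{2} + |A_{1}|^{2} - |B_{-1}|^{2}. \label{chernweil}
\end{align}

\section{Constructing the Deformation}
Let $E = L\oplus\BC$ as a smooth Hermitian bundle over $S^{2}$. A compact gauge gives a unitary frame $(e,1)$ of $E$, and in this frame we define
\begin{align}
\nabla = d + \alpha_{\fs} + a\operatorname{Id} = d + \begin{pmatrix} 2a & A_{2}\,d\zeta \\ -\bar A_{2}\,d\bar\zeta & 0\end{pmatrix}. \label{connection}
\end{align}
The entries are the connection on $L$, the orthogonal projection of $\Phi$ to $L\otimes\mcl K$, and minus its adjoint. So $\nabla$ is a globally defined unitary connection, and it makes $E$ a holomorphic bundle. The unit section $v_{0} = (0,1)$ is holomorphic, and we get an exact sequence
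\begin{align}
0 \longrightarrow \mcl O \xrightarrow{\ v_{0}\ } E \longrightarrow L \longrightarrow 0. \label{extension}
\end{align}
In particular $E$ has degree $c$.

Next define $F : \BP(E) \to N$ in a compact gauge $k$ by
\begin{align}
F[y_{1}e + y_{2}] = k\cdot\iota[y_{1}:y_{2}].
\end{align}
If $m \in M$ and $\Ad(m)e = \omega e$, then $m$ acts on $\fs$ as conjugation by $\operatorname{diag}(\omega,1)$. Therefore $m\cdot\iota[y_{1}:y_{2}] = \iota[\omega y_{1}:y_{2}]$, and $F$ does not depend on the gauge. The map $F$ is smooth, it immerses each fiber isometrically, and $F[v_{0}] = \phi$.

We can now define our deformation of the cone. Let $v_{1}$ be a nonzero holomorphic section of $E\otimes\mcl O(-1)$, and set
\begin{align}
u = F[v_{0} + v_{1}] \quad \text{on } \BC^{2}. \label{deformation}
\end{align}
Let us see where this is defined. The $L$-component of $v_{1}$ is holomorphic. It is not identically zero, because $\mcl O(-1)$ has no nonzero holomorphic sections. Hence there is a nonzero homogeneous polynomial $p$ of degree $c-1$ such that
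\begin{align}
|p(z)|\,|z|^{-c} \leq |v_{0} + v_{1}| \leq 1 + C|z|^{-1}. \label{vbounds}
\end{align}
The zero set of $p$ is a finite union of complex lines through the origin. Along each of them $v_{0}$ is a nonzero constant and $v_{1}$ is homogeneous of degree $-1$, so $v_{0} + v_{1}$ vanishes at most once. Thus $u$ is smooth outside a finite set $\mcl Z$, in which we include the origin.

\section{A Topological Formula for the Energy}
In \cite{Kra26} the identity (\ref{chernweil}) is used to evaluate a second variation. Here we apply the same computation in a rotated frame, and it gives us the full energy density.

\begin{proposition}\label{energyidentity}
Let $v$ be a smooth nowhere vanishing section of $\pi^{*}E$ over an open subset of $\BC^{2}\setminus\{0\}$. Then
\begin{align}
|\nabla (F[v])|^{2} = |\nabla\wt\phi|^{2} + \Delta\log|v|^{2} + \operatorname{div}W + 8\sum_{j}|q_{j}|^{2}, \label{density}
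\end{align}
where $|q_{j}| \leq |\nabla_{\bar j}v|/|v|$, and $W$ is a smooth vector field that vanishes wherever $\nabla^{0,1}v = 0$.
\end{proposition}
\begin{proof}
Pull back a compact gauge $k$ by $\pi$, and write $v = |v|\,bv_{0}$ with $b$ valued in $\SU(2)$. Then $F[v] = kbK$. The Maurer--Cartan form of the frame $kb$ is
\begin{align}
\beta = \Ad(b^{-1})\alpha + b^{-1}db.
\end{align}
Since $\pi$ is holomorphic, $\alpha_{j} = (\p_{j}\zeta)\alpha_{\zeta}$ lies in $\fs\oplus\fc\oplus\fw$. By Lemma \ref{lielemma}, so does $\beta_{j}$. Fix $j$ and write
\begin{align}
\beta_{j} = (a'_{j}H + p_{j}e + q_{j}f) + X_{0} + (w_{1} + w_{-1}),
\end{align}
where $a' = \frac{1}{2}\kappa(H,\beta)$, $X_{0} \in \fc$, $w_{1} \in \fp_{1}$ and $w_{-1} \in \fk_{-1}$. Note that $X_{0}$ and $|w_{1}|^{2} + |w_{-1}|^{2}$ do not depend on $b$.

The derivative $\p_{j}F[v]$ is represented by the $\fp^{\BC}$-part of $\beta_{j}$. Writing $X_{0}^{\fp}$ for the $\fp^{\BC}$-part of $X_{0}$, we have
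\begin{align}
|\p_{j}F[v]|^{2} = |p_{j}|^{2} + |q_{j}|^{2} + |X_{0}^{\fp}|^{2} + |w_{1}|^{2}.
\end{align}
On the other hand, the Maurer--Cartan equation for $\beta$ and (\ref{Hpairing}) give
\begin{align}
2(da')_{j\bar j} = 2|p_{j}|^{2} - 2|q_{j}|^{2} + |w_{1}|^{2} - |w_{-1}|^{2}.
\end{align}
Eliminating $|p_{j}|^{2}$, we find
\begin{align}
|\p_{j}F[v]|^{2} = (da')_{j\bar j} + 2|q_{j}|^{2} + |X_{0}^{\fp}|^{2} + \tfrac{1}{2}\big(|w_{1}|^{2} + |w_{-1}|^{2}\big).
\end{align}
For $b = 1$ we have $F[v] = \wt\phi$, $a' = a$ and $q_{j} = 0$. Subtracting the two cases leaves
\begin{align}
|\p_{j}F[v]|^{2} - |\p_{j}\wt\phi|^{2} = (da' - da)_{j\bar j} + 2|q_{j}|^{2}. \label{difference}
\end{align}

It remains to express the right side in terms of $v$. In the frame of $E$ given by the columns of $b$, the connection form of $\nabla$ is $\beta_{\fs} + a\operatorname{Id}$. Its upper right entry shows that $|v||q_{j}|$ is the length of the component of $\nabla_{\bar j}v$ orthogonal to $v$. Its lower right entry shows that
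\begin{align}
d\log|v| + a - a' = \frac{h(\nabla v,v)}{|v|^{2}} = \p\log|v|^{2} + \eta,
\end{align}
where
\begin{align}
\eta = \frac{h(\nabla^{0,1}v,v) - h(v,\nabla^{0,1}v)}{|v|^{2}}.
\end{align}
Hence $(da' - da)_{j\bar j} = \p_{j}\p_{\bar j}\log|v|^{2} - (d\eta)_{j\bar j}$. The sum $-4\sum_{j}(d\eta)_{j\bar j}$ is the divergence of a vector field $W$ whose components are linear combinations of those of $\eta$. We now multiply (\ref{difference}) by four and sum over $j$.
\end{proof}

The next proposition is the point at which we need the domain to have dimension four.

\begin{proposition}\label{minimizing}
Every map $u$ of the form (\ref{deformation}) is minimizing on $\BC^{2}$.
\end{proposition}
\begin{proof}
For large $R$, choose a smooth radial function $0 \leq \chi \leq 1$ that equals one on $B_{R}$, has compact support in $B_{R^{2}}$, and satisfies $|\nabla\chi| \leq 2(|z|\log R)^{-1}$. Set
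\begin{align}
v = v_{0} + \chi v_{1}, \qquad u_{R} = F[v].
\end{align}
If $R$ is large enough, then $|v| \geq \frac{1}{2}$ outside $B_{R}$. The map $u_{R}$ equals $u$ on $B_{R}$ and $\wt\phi$ outside $B_{R^{2}}$. We have $\nabla^{0,1}v = \bar\p\chi\otimes v_{1}$, so $W$ and $q_{j}$ have compact support away from $\mcl Z$. Moreover,
\begin{align}
\int\sum_{j}|q_{j}|^{2} \leq C\int\frac{|\nabla\chi|^{2}}{|z|^{2}} \leq \frac{C}{\log R}.
\end{align}

We next check that the points of $\mcl Z$ make no contribution. Let $\psi_{\varepsilon}$ be standard cutoffs that vanish within distance $\varepsilon$ of $\mcl Z$, equal one beyond distance $2\varepsilon$, and increase to one as $\varepsilon \to 0$. The polynomial $p$ in (\ref{vbounds}) is a product of linear forms. Therefore the integral of $|\log|v||$ over the $2\varepsilon$-neighborhood of $\mcl Z$ is $O(\varepsilon^{4}|\log\varepsilon|)$. Since $\log|v|$ vanishes outside $B_{R^{2}}$,
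\begin{align}
\int\psi_{\varepsilon}\,\Delta\log|v|^{2} = \int\Delta\psi_{\varepsilon}\,\log|v|^{2} = O(\varepsilon^{2}|\log\varepsilon|).
\end{align}
Multiply (\ref{density}) by $\psi_{\varepsilon}$, integrate, and let $\varepsilon \to 0$. By monotone convergence,
\begin{align}
\int_{B_{R^{2}}}|\nabla u_{R}|^{2} \leq \int_{B_{R^{2}}}|\nabla\wt\phi|^{2} + \frac{C}{\log R}, \label{almost}
\end{align}
with $C$ independent of $R$. As $u_{R}$ is bounded and smooth off a finite set, this also shows that $u_{R}$ and $u$ belong to $W^{1,2}_{\mathrm{loc}}$.

Suppose now that $u$ can be changed inside some ball so as to lower $\int|\nabla u|^{2}$ by $\delta > 0$. For all large $R$ we can make the same change to $u_{R}$. The resulting map has the same trace on $\p B_{R^{2}}$ as $\wt\phi$. By (\ref{almost}) it has less energy than $\wt\phi$ once $C/\log R < \delta$. This contradicts our assumption that $\wt\phi$ is minimizing.
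\end{proof}

\section{Blowing Up the Deformation}
We now have a family of minimizing maps, and Theorem \ref{compactness} applies to each of them. We first blow up at the origin.

\begin{proposition}\label{balanced}
One has $E \cong \mcl O(1)\oplus\mcl O(1)$. In particular, $c = 2$.
\end{proposition}
\begin{proof}
Write $E \cong \mcl O(m)\oplus\mcl O(c-m)$ with $m \geq c - m$. By (\ref{c>=2}), it is enough to rule out $m \geq 2$. So suppose $m \geq 2$, and let $v_{m}$ be a nowhere vanishing holomorphic section of $E\otimes\mcl O(-m)$. It is not everywhere proportional to $v_{0}$, because $\mcl O(-m)$ has no nonzero holomorphic sections. Choose $z^{0} \neq 0$ at which $v_{0}$ and $v_{m}$ are linearly independent, and a nonzero linear form $\ell$ with $\ell(z^{0}) = 0$.

Take $v_{1} = \ell^{m-1}v_{m}$ in (\ref{deformation}). The rescalings of $u$ at the origin are
\begin{align}
u(rz) = F\big[rv_{0}(z) + \ell(z)^{m-1}v_{m}(z)\big].
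\end{align}
As $r \to 0$ they converge almost everywhere to $F[v_{m}]$, which is smooth away from the origin. By Proposition \ref{minimizing} and Theorem \ref{compactness}, they converge uniformly near $z^{0}$ along a sequence $r_{i} \to 0$.

However, since $m \geq 2$, for any $t \in \BC$ there are points $z^{i} \to z^{0}$ with $\ell(z^{i})^{m-1} = tr_{i}$. Then
\begin{align}
u(r_{i}z^{i}) \longrightarrow F\big[v_{0}(z^{0}) + tv_{m}(z^{0})\big].
\end{align}
Uniform convergence forces the right side to be independent of $t$. This is impossible, because $F$ immerses each fiber of $\BP(E)$.
\end{proof}

Next we blow up at the other singular point. This determines the metric on $E$.

\begin{proposition}\label{rigid}
In every compact gauge, $|A_{2}| = \rho$ and $|A_{1}| = |B_{-1}|$.
\end{proposition}
\begin{proof}
By Proposition \ref{balanced}, the bundle $E\otimes\mcl O(-1)$ has a global holomorphic frame $\epsilon_{1},\epsilon_{2}$. The coefficients of $v_{0}$ in this frame are linear forms with no common zero on $\BC^{2}\setminus\{0\}$. After a constant change of frame we may therefore assume $v_{0} = z_{1}\epsilon_{1} + z_{2}\epsilon_{2}$.

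Given $y \in \BC^{2}\setminus\{0\}$, take $v_{1} = -y_{1}\epsilon_{1} - y_{2}\epsilon_{2}$ in (\ref{deformation}). The rescalings of $u$ at $y$ are
\begin{align}
u(y + rz) = F\big[z_{1}\epsilon_{1}(y + rz) + z_{2}\epsilon_{2}(y + rz)\big].
\end{align}
Their limit $z \mapsto F[z_{1}\epsilon_{1}(y) + z_{2}\epsilon_{2}(y)]$ is minimizing, by Proposition \ref{minimizing} and Theorem \ref{compactness}. Since $F$ is an isometric immersion on the fiber over $\pi(y)$, the map $z \mapsto [z_{1}\epsilon_{1}(y) + z_{2}\epsilon_{2}(y)]$ into that fiber is minimizing too. By Lemma \ref{mobius}, the vectors $\epsilon_{1}(y)$ and $\epsilon_{2}(y)$ are orthogonal and have the same length. This length is $|y|^{-1}$, because $|v_{0}| = 1$.

As $y$ was arbitrary, $E$ is $\mcl O(1)\oplus\mcl O(1)$ with its standard Hermitian metric, and (\ref{extension}) is the Euler sequence. The connection $\nabla$ is unitary and defines the holomorphic structure, so it is the Chern connection of this metric. The second fundamental form of the Euler sequence has length $\rho\,|d\zeta|$, and $\det E$ has curvature $2\rho^{2}\,d\zeta\wedge d\bar\zeta$. Comparing with (\ref{connection}), we get
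\begin{align}
|A_{2}| = \rho, \qquad 2(da)_{\zeta\bar\zeta} = 2\rho^{2}.
\end{align}
The equality $|A_{1}| = |B_{-1}|$ now follows from (\ref{chernweil}).
\end{proof}

So far $L$ has been fixed, but everything we have proved holds for every top line bundle of $[\fp']$. We use this freedom in the last step.

\begin{proposition}\label{geodesic}
The component $\Phi'$ of $\Phi$ in $[\fp']\otimes\mcl K$ takes values in $L\otimes\mcl K$, and it is parallel.
\end{proposition}
\begin{proof}
We first show that $U = \fp'(2)$ is one-dimensional. Let $Z \seq K^{\BC}$ be the centralizer of $\xi$, which is a connected reductive group. Since $\fp'$ is generated from $e$ by negative root vectors and $\xi$ is dominant, the orbit $Z\cdot[e]$ spans $U$. This orbit is a connected projective variety, because a Borel subgroup of $Z$ fixes $[e]$. Elements of $Z$ act as automorphisms of the bundle in Grothendieck's theorem, so each point of $Z\cdot[e]$ defines a top line bundle.

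Suppose $\dim U \geq 2$. Then $Z\cdot[e]$ has positive dimension, so it meets every hyperplane of $\BP(U)$. Given $x \in S^{2}$, we can therefore find a top line bundle whose fiber at $x$ is orthogonal to $A(x)$. For this line bundle $A_{2}(x) = 0$, which contradicts Proposition \ref{rigid}.

Hence $L$ is the only summand of $[\fp']$ of degree at least two, and $\Phi'$ takes values in $L\otimes\mcl K$. It follows that $A_{1} = 0$. Indeed, the $\fp'$-component of $A$ is $A_{2}e$, and in the Hermitian case the other component has no part in $\fg_{1}$ by Lemma \ref{lielemma}(5). Proposition \ref{rigid} now gives $B_{-1} = 0$. Together with Proposition \ref{vanishing}, this shows that $B \in \fk_{0}$, so $L$ is a parallel sub-bundle. Finally, $\Phi'$ is a holomorphic section of the line bundle $L\otimes\mcl K$, and it has constant length because $|A_{2}| = \rho$. Such a section is parallel.
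\end{proof}

\section{Proof of the Main Theorem}
We recall the statement. If the Hopf cone over a nonconstant map $\phi : S^{2} \to N$ is minimizing, then $\phi$ is a homothety onto a root sphere, and for Hermitian $N$ the converse holds.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose $\wt\phi$ is minimizing. Proposition \ref{geodesic} applies to each summand of $\fp^{\BC}$ in which $\Phi$ has a nonzero component. Hence $\Phi$ is parallel, which means that $\phi$ is totally geodesic. There are two cases.

Suppose first that $\Phi$ has only one nonzero component. Then $A = A_{2}e$ with $|A_{2}| = \rho$ in a compact gauge. A totally geodesic map is determined by its value and differential at one point. So $\phi = g\circ\iota\circ Q$ for some $g \in G$ and some isometry $Q$ of $S^{2}$. If $0 \neq Y \in \fk_{2}$, then $X = [f,Y] \in \fp_{0}$ is the middle weight vector of a three-dimensional $\fs$-module. It satisfies
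\begin{align}
[[A,A^{\dagger}],X] = \rho^{2}[H,X] = 0, \qquad |[\Phi,X]|^{2} = |[e,X]|^{2} = 2|X|^{2}.
\end{align}
This contradicts Lemma \ref{parallel}. Therefore $\fk_{2} = 0$, and by Lemma \ref{lielemma}(4) the map $\phi$ is a homothety onto a root sphere.

Suppose next that $N$ is Hermitian and both components of $\Phi$ are nonzero. We show that this cannot happen. At a fixed point, and in a suitable compact gauge, $A = \rho(e + e'')$. Here $e''$ is a unit vector in the $K$-orbit of a highest weight line of $\fp''$. Let $\fs''$ be the corresponding copy of $\mathfrak{sl}(2;\BC)$, with $H'' = [e'',e''^{\dagger}]$. We have $[e,e''] = 0$ by Lemma \ref{commute}, and $[e,e''^{\dagger}] = 0$ because $\fp'$ is abelian. Thus $\fs'' \seq \fc$ and
\begin{align}
[A,A^{\dagger}] = \rho^{2}(H + H'').
\end{align}

Since $\fk_{2} = 0$, we have $\fg^{\BC} = \fs\oplus\fc\oplus\fg_{1}\oplus\fg_{-1}$. The subalgebra generated by $\fs$ and $\fg_{1}$ contains $\fg_{-1}$ and is normalized by $\fc$. It is therefore a nonzero ideal, so it is all of $\fg^{\BC}$. As $\fs''$ is not central, it must act nontrivially on $\fg_{1}$. The eigenvectors of $\ad(H'')$ with eigenvalue $\pm2$ lie in $\fs''$. Hence there is a nonzero $X \in \fg_{1}$ with $[H'',X] = -X$, and we may take $X$ in either $\fk^{\BC}$ or $\fp^{\BC}$. This vector satisfies $[e,X] = 0$ and $|[e'',X]| = |X|$. If $X \in \fk^{\BC}$, then $[e'',X]$ would be a nonzero element of $\fp''\cap\fg_{1}$, contrary to Lemma \ref{lielemma}(5). So $X \in \fp^{\BC}$. Now $[[A,A^{\dagger}],X] = 0$ and $|[\Phi,X]| = |X|$, which contradicts Lemma \ref{parallel}.

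For the converse, let $N$ be Hermitian. Consider the minimal equivariant holomorphic embedding $N \seq \CP^{n}$. It is isometric after scaling, since the invariant metric on $N$ is unique up to scale, and it takes root spheres to projective lines. Every isometry of $S^{2}$ lifts through $\pi$ to an element of $\operatorname{O}(4)$. So if $\phi$ is a homothety onto a root sphere, Theorem \ref{ggz} shows that $\wt\phi$ is minimizing among maps into $\CP^{n}$. In particular, it is minimizing among maps into $N$.
\end{proof}

The case of a general compact symmetric space follows at once. We lift $\phi$ to the universal cover, where its Hopf cone is still minimizing. The energy is the sum of the energies of the de Rham components, so each component is minimizing. The Euclidean component is a harmonic function on $S^{2}$ and is constant. Each of the others is either constant or a homothety onto a root sphere.

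We finish with the corollary. Recall that a smooth map $w$ is pluriharmonic if $D_{\bar j}\p_{k}w = 0$ for all $j$ and $k$.

\begin{proof}[Proof of Corollary \ref{maincor}]
We start with an observation. Let $w$ be pluriharmonic, and let $V$ be a holomorphic vector field with $Vw + \overline{V}w = 0$. Then $D^{0,1}(Vw) = 0$. Conjugating gives $D^{1,0}(\overline{V}w) = 0$, so $Vw$ is parallel.

Let $w$ be a tangent map of $u$ at a singular point. By Theorem \ref{compactness}, it is pluriharmonic on its regular set. Suppose $w$ is singular at some $y \neq 0$, and let $w'$ be a tangent map of $w$ at $y$. By the dimension reduction of \cite{SU82}, the map $w'$ is nonconstant, invariant under translation by $\BR y$, and smooth off the line $\BR y$. Apply the observation to $V = \sum y_{j}\p_{j}$. The function $|Vw'|$ is constant, and it is homogeneous of degree $-1$, so it vanishes. Thus $w'$ is invariant under translation by $\BC y$. It is then smooth at the origin and hence constant, which is a contradiction.

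Every tangent map of $u$ is therefore smooth away from the origin. If singular points of $u$ accumulated at a point of $\Omega$, Theorem \ref{compactness} would produce a tangent map that is singular at a unit vector. So the singular set is discrete.

Now apply the observation to $w$ and $V = \sum z_{j}\p_{j}$. It shows that the derivative $Y$ of $w$ along the Hopf circle action is parallel. The one-form $\langle Y,dw\rangle$ is then closed, and so it is exact on the simply connected set $\BC^{2}\setminus\{0\}$. Its integral over a Hopf circle is $2\pi|Y|^{2}$, so $Y = 0$. Hence $w$ is a Hopf cone, and Theorem \ref{mainthm} applies.
\end{proof}

\end{document}
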